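# Quantum Portfolio Optimization: Tight Bounds on the Speedup

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent benchmark by Stopfer and Wagner indicates that quantum computers have little to offer for variance-minimizing portfolio optimization. However, experiments with two quantum heuristics on at most 30 assets cannot exclude better algorithms or better hardware. In this work, we determine the largest possible saving in the number of covariance queries. Consider $n$ assets whose correlation matrix has smallest eigenvalue at least $1/\kappa$. We prove that, up to logarithmic factors,
$$\min\{n^2,\ n^{5/3}(\kappa^2/\eta)^{1/3}\}$$
quantum queries are necessary and sufficient to reach approximation ratio $1+\eta$, whereas classical algorithms need $n^2$. If $\kappa$ also bounds the condition number, the quantum complexity is $\min\{n^2,\ n^{3/2}\kappa/\sqrt\eta\}$. Both results hold for all $\kappa\ge4$ and $\eta\le1/64$. Thus, a polynomial query advantage exists, but it disappears once $\kappa^2/\eta$ reaches $n$. For fixed $\kappa$ and $\eta$, no quantum algorithm improves the worst-case running time by more than a factor $\tilde O(n^{1/3})$.

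## 1 Introduction

Markowitz portfolio selection [1] is among the most frequently proposed applications of quantum computing. Stopfer and Wagner [2] tested this proposal on its variance-minimizing variant, called MinVola. In their study, classical methods clearly beat quantum annealing and QAOA, which suggests that little room is left for a quantum advantage. Their evidence, however, concerns particular algorithms on present devices. In this work, we ask how much room there is when every quantum algorithm is admitted and the hardware is perfect.

**Related work.** Fault-tolerant algorithms for portfolio optimization use quantum linear system solvers [3], interior point methods [4, 5] or semidefinite relaxations [6]. They rely on a block encoding or a prepared data structure, and their bounds involve quantum output, additive error or parameters of intermediate iterates. For the related Lasso problem with additive error, quantum upper and lower bounds are given in [7]. Recently, nearly linear lower bounds were shown for convex optimization with evaluation, membership and matrix-vector queries [8, 9]. Entry-query lower bounds of order $n^2$ are known for linear systems at high precision, see [10, Section 5].

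The closest work in technique is by Chen, Gilyén and de Wolf [11]. They show that approximating a top eigenvector takes $n^{3/2+o(1)}$ quantum entry queries, compared to $n^2$ classically. Their algorithms use approximate quantum matrix-vector products. Their lower bound hides one sign per row behind independent Gaussian noise and averages the query mass over the rows. We adopt both ideas and credit further tools where we use them.

**Our contribution.** We replace the empirical assessment of [2] by matching bounds in the number of assets, the conditioning and the accuracy. Our contribution has two parts.

First, we prove a quantum lower bound with exponent $5/3$. We know of no earlier superlinear bound for MinVola at a constant approximation ratio. To pass the exponent $3/2$ obtained from independent noise, we hide the signs behind common risk factors. The resulting entries are linearly dependent, and we analyze them with the three-lines theorem.

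Second, we give a quantum algorithm that attains this bound. It starts from the raw covariances, returns an exactly feasible classical portfolio and tolerates eigenvalues of order $n$, such as that of a market factor.

Section 2 defines the model and states the main theorem. Section 3 draws the consequence for running times. We present the algorithm in Section 4, the hard instances in Section 5 and the lower bounds in Section 6. Section 7 discusses limitations and open questions.

## 2 The Portfolio Optimization Problem

An instance consists of a covariance matrix $\Sigma=(\sigma_{ij})\in\mathbb R^{n\times n}$, expected returns $r_i$, a return target $\epsilon$ and limits $u_i\in(0,1]$. The problem is
$$\textbf{MinVola:}\qquad\min_\omega\ \omega^T\Sigma\omega\quad\text{s.t.}\quad r^T\omega\ge\epsilon,\quad \mathbf 1^T\omega=1,\quad 0\le\omega_i\le u_i .$$
We assume feasibility. An algorithm has *approximation ratio* $1+\eta$ if, with probability at least $2/3$, it outputs a feasible portfolio whose variance is at most $1+\eta$ times the optimum. We write $\|\cdot\|$ for the Euclidean and the spectral norm. The notation $\tilde O$ hides polylogarithmic factors in $n\kappa/\eta$.

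**Access model.** The numbers $r_i,\epsilon,u_i,\kappa,\eta$ are given explicitly. A classical query returns one entry $\sigma_{ij}$. A quantum query writes its binary representation into a register, for a superposition of index pairs. All other operations are exact and are not counted as queries. Preprocessing is included in the count. For example, building the QUBO model of [2] already takes $n(n+1)/2$ queries.

In the lower bounds, a query to $(i,j)$ may apply any unitary that depends measurably on the real number $\sigma_{ij}$. This covers inverse queries, controlled queries and every precision.

**Instance classes.** We consider two classes of positive definite matrices,
$$\mathcal C_\kappa=\{\Sigma:\ \Sigma\succeq \operatorname{diag}(\Sigma)/\kappa\},\qquad \mathcal W_\kappa=\{\Sigma:\ I\preceq\Sigma\preceq\kappa I\}\subseteq\mathcal C_\kappa .$$
In $\mathcal C_\kappa$, the correlation matrix has smallest eigenvalue at least $1/\kappa$. Equivalently, a share $1/\kappa$ of the variance of each asset is idiosyncratic, and the rest comes from arbitrarily many common factors. The smaller class $\mathcal W_\kappa$ excludes strong factors.

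**Theorem 1.** *Let $\kappa\ge4$ and $0<\eta\le1/64$. Up to factors polylogarithmic in $n$, the worst-case query complexity of MinVola with approximation ratio $1+\eta$ is as follows.*

| Class | Classical | Quantum |
|---|---|---|
| $\mathcal C_\kappa$ | $n^2$ | $\min\{n^2,\ n^{5/3}(\kappa^2/\eta)^{1/3}\}$ |
| $\mathcal W_\kappa$ | $n^2$ | $\min\{n^2,\ n^{3/2}(\kappa^2/\eta)^{1/2}\}$ |

*The lower bounds lose only a factor $O(\log^2n)$. They hold for $r_1=\dots=r_n=\epsilon$ and any limits $u_i\ge2/n$.*

In particular, the theorem covers the limits $u_i=\max(1/10,3/n)$ used in [2].

## 3 Classical Solution Time

Reading the whole matrix gives all upper bounds of order $n^2$ in Theorem 1. For bounded $\kappa$, standard methods need hardly more time than this.

**Proposition 2.** *Fix $c_0>0$. Suppose that $\Sigma\in\mathcal C_\kappa$, that $\sigma_{ii}\in[n^{-c_0},1]$, that $r_i,\epsilon\in[0,1]$, and that distinct returns differ by at least $n^{-c_0}$. Then a randomized algorithm reaches ratio $1+\eta$ with $\tilde O(\kappa n^2)$ arithmetic operations.*

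We give the proof in Appendix A. Our hard instances meet these assumptions after scaling, and every query takes at least one operation. Hence, Theorem 1 has the following consequence.

**Corollary 3.** *For fixed $\kappa\ge4$ and $\eta\le1/64$, the worst-case quantum speedup in the number of operations on these instances is $\tilde O(n^{1/3})$.*

## 4 Quantum Method

The algorithm first learns the dominant factors from a few columns. It then treats the remaining covariances by quantum mean estimation.

**Removing the dominant factors.** We use a partial Cholesky decomposition with random pivots. The trace argument follows the type of analysis in [12].

**Lemma 4.** *Let $C\succeq0$ have unit diagonal. With $nk$ queries, one can compute $M$ such that $0\preceq M\preceq C$ and, with probability at least $15/16$, $\|C-M\|_F\le4n/\sqrt k$.*

*Proof.* Set $R_0=C$. In step $t$, read a uniformly random column $j$ of $C$ and put
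$$R_{t+1}=R_t-\frac{R_te_je_j^TR_t}{(R_t)_{jj}} .$$
If the denominator vanishes, so does $R_te_j$, and we keep $R_t$. The matrix $C-R_t$ is known at all times, and $0\preceq R_{t+1}\preceq R_t$.

Since $(R_t)_{jj}\le1$, the trace drops by at least $\|R_te_j\|^2$, whose conditional mean is $\|R_t\|_F^2/n$. The total drop is at most $n$, and $\|R_t\|_F$ is nonincreasing. Therefore, $k\,\mathbb E\|R_k\|_F^2\le n^2$. Take $M=C-R_k$ and apply Markov's inequality. ∎

**Matrix-vector products.** Kothari and O'Donnell [13] estimate the mean of a random variable to within its standard deviation divided by $q$, with probability $2/3$. They use the generating circuit $O(q)$ times and need no prior bound on the variance.

**Lemma 5.** *Suppose that each entry of $R$ can be computed with one query and that $\|R\|_F\le\Phi$. For a known vector $d$, one can estimate $Rd$ to Euclidean error $\delta$, with failure probability $\zeta$, using $O\big(n(1+\Phi\|d\|/\delta)\log(n/\zeta)\big)$ quantum queries.*

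*Proof.* Let $d\ne0$ and draw $j$ with probability $d_j^2/\|d\|^2$. The variable $R_{ij}\|d\|^2/d_j$ has mean $(Rd)_i$ and second moment at most $\|d\|^2\sum_jR_{ij}^2$. For each $i$, apply [13] with $q=\lceil\Phi\|d\|/\delta\rceil$ and take the median of $O(\log(n/\zeta))$ runs. The squared errors sum to at most $\Phi^2\|d\|^2/q^2\le\delta^2$. ∎

**Descent.** Estimating a new gradient in every iteration would give a suboptimal dependence on $\kappa$. Instead, we estimate gradient differences, as in variance-reduced methods [14, 15]. We arrange them in dyadic intervals, as in [16]. The cost then depends on the length of the optimization path.

**Proposition 6.** *Let $\mathcal X$ be a known compact convex set with $0\notin\mathcal X$, and let $I/\kappa\preceq C\preceq nI$. Suppose that $C=M+R$, where $M\succeq0$ is known, $R\succeq0$ and $\|R\|_F\le\Phi$ for a known $\Phi\in[1,4n]$. Then $f(x)=x^TCx$ can be minimized over $\mathcal X$ with ratio $1+\eta$ using $\tilde O(n\Phi\kappa/\sqrt\eta)$ quantum queries to $C$.*

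*Proof.* Let $f_*$ be the minimum. Set $T=\lceil7\kappa\Phi\rceil+1$ and $H=\lfloor\log_2T\rfloor+2$. For $t\ge1$, let $\pi(t)$ be $t$ with its lowest binary one replaced by zero.

The algorithm runs in stages. Each stage starts from a pair $(x_0,\Delta)$ satisfying
$$f(x_0)-f_*\le\Delta,\qquad f(x_0)\le18\Delta/\eta. \tag{1}$$
Initially, $x_0$ is the shortest vector $x_{\min}$ of $\mathcal X$ and $\Delta=n\|x_{\min}\|^2$. Within a stage, let $\delta=\sqrt{\Delta/(50\kappa)}$, and use Lemma 5 with error $\delta/H$ for all estimates.

1. Compute an estimate $\rho_0$ of $Rx_0$. If $x_0^TMx_0+\rho_0^Tx_0\ge4\Delta/\eta$, output $x_0$. Otherwise, set $t=0$.
2. Compute, without queries,
$$x_{t+1}=\arg\min_{x\in\mathcal X}\ x^TMx+2\rho_t^Tx+\Phi\|x-x_t\|^2 .$$
3. If $\Phi\|x_{t+1}-x_t\|\le4\delta$, start a new stage from $(x_{t+1},\Delta/2)$.
4. Otherwise, increase $t$ by one. Let $\rho_t$ be $\rho_{\pi(t)}$ plus an estimate of $R(x_t-x_{\pi(t)})$, and go to step 2.

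Assume that all estimates succeed. For $t\le T$, the vector $\rho_t$ is a sum of at most $H$ estimates. Thus, $e=\rho_t-Rx_t$ satisfies $\|e\|\le\delta$.

*Progress.* Write $d=x_{t+1}-x_t$ and $W=\Phi I-R$, so that $0\preceq W\preceq\Phi I$. Optimality in step 2 means $\langle Cx_{t+1}+Wd+e,\,x-x_{t+1}\rangle\ge0$ for all $x\in\mathcal X$. Hence,
$$f(x)-f(x_{t+1})\ge(x-x_{t+1})^TC(x-x_{t+1})-2\langle Wd+e,\,x-x_{t+1}\rangle .$$
First insert $x=x_t$ and use $C+2W\succeq\Phi I$. Then insert the minimizer and use $C\succeq I/\kappa$. This gives
$$f(x_t)-f(x_{t+1})\ge\Phi\|d\|^2-2\delta\|d\|,\qquad f(x_{t+1})-f_*\le\kappa(\Phi\|d\|+\delta)^2. \tag{2}$$

A step that does not end the stage has length above $4\delta/\Phi$ and decreases $f$ by at least $2\delta\|d\|$. The total length of these steps is therefore at most $\Delta/(2\delta)=25\kappa\delta$, and their number is at most $25\kappa\Phi/4<T$. When the stage ends, (2) gives $f(x_{t+1})-f_*\le25\kappa\delta^2=\Delta/2$.

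*Termination.* The value tested in step 1 differs from $f(x_0)$ by at most $\delta\|x_0\|\le\sqrt{\Delta f(x_0)/50}$. If the test passes, then $f(x_0)\ge2\Delta/\eta$. Thus, $f_*\ge\Delta/\eta$, and $x_0$ has ratio at most $1+\eta$.

If the test fails, then $f_*\le f(x_0)\le8\Delta/\eta$. The next starting point has value at most $9\Delta/\eta$, so (1) is preserved. Since $f_*\ge\|x_{\min}\|^2/\kappa$, there are $O(\log(n\kappa/\eta))$ stages.

*Cost.* By (1), we have $\|x_0\|/\delta\le30\kappa/\sqrt\eta$. Step 1 therefore takes $\tilde O(n\Phi\kappa/\sqrt\eta)$ queries. The intervals $(\pi(t),t]$ of any fixed length are disjoint, and fewer than $H$ lengths occur. Consequently,
$$\sum_t\|x_t-x_{\pi(t)}\|\le25\kappa\delta H .$$
All executions of step 4 in a stage thus take $\tilde O(nT+n\Phi\kappa)$ queries. Finally, choose $\zeta$ inverse polynomial in $n\kappa/\eta$, so that all estimates succeed with probability $9/10$, and abort if the query budget is exceeded. ∎

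**Upper bounds of Theorem 1.** We may assume $\kappa^2/\eta\le n$. For $\mathcal W_\kappa$, apply Proposition 6 with $C=\Sigma/\kappa$, $M=0$ and $\Phi=\sqrt n$.

For $\mathcal C_\kappa$, read the diagonal and substitute $x_i=\sqrt{\sigma_{ii}}\,\omega_i$, so that $C$ is the correlation matrix. Lemma 4 and Proposition 6 together use
$$\tilde O\Big(nk+\frac{n^2\kappa}{\sqrt{k\eta}}\Big)$$
queries. The choice $k=\lceil(n^2\kappa^2/\eta)^{1/3}\rceil$ gives the claim. ∎

The same bounds hold with additional explicit convex constraints, such as sector or turnover limits.

## 5 Hard Instances

We build a market in which every good portfolio reveals many hidden signs. Each sign shifts a row of $\Sigma$ by about $1/n$, while $k$ common factors add fluctuations of size about $1/\sqrt k$. One can eliminate the factors from a row with $k$ queries, or average them out with $n/\sqrt k$ quantum queries. These costs agree at $k=n^{2/3}$. Section 6 shows that no strategy does substantially better.

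**Instance generation.** From now on, $n$ is sufficiently large and $\ell=\ln n$. The parameters satisfy
$$\sqrt n\le k\le\frac n{1024\,\ell},\qquad 0<\beta\le\frac1{64}\sqrt{k/\ell},\qquad 0<\alpha\le\frac38. \tag{3}$$
We divide the assets into $m=\lfloor n/4\rfloor$ pairs $(i^+,i^-)$ and a set $B$ of size $b=n-2m$.

Independently draw uniform signs $s_1,\dots,s_m$ and vectors $g_1,\dots,g_m$ and $g'_j$, $j\in B$, from $N(0,I_k/k)$. The loading matrix $F\in\mathbb R^{n\times k}$ has rows
$$F_{i^\pm}=\pm g_i,\qquad F_j=g'_j-\frac1b\sum_{j'\in B}g'_{j'}\quad(j\in B).$$
With $d_i=e_{i^+}-e_{i^-}$, define
$$\tilde s=\sum_is_id_i,\qquad D=\sum_i(1-\|g_i\|^2)\,d_id_i^T,$$
$$\Sigma=I+\beta FF^T+\beta D-\frac\alpha b\big(\tilde s\,\mathbf 1_B^T+\mathbf 1_B\tilde s^T\big). \tag{4}$$
The term $D$ makes the entries within a pair constant, namely $1+\beta$ and $-\beta$. We set $r_i=\epsilon$ for all assets and allow any limits $u_i\ge2/n$.

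Let $P$ be the orthogonal projector onto the column space of $F$. We call the instance *typical* if

- (a) $\tfrac12I+\beta FF^T\preceq\Sigma\preceq\tfrac32I+\beta FF^T$, and all diagonal entries are at most $1+2\beta$;
- (b) $\|F\|^2\le8n/k$;
- (c) $\|P\tilde s\|_\infty\le1/4$.

Further, let $A_i$ consist of the rows of $F$ indexed by $I_i=\{j^+:j\ne i\}\cup B$.

**Lemma 7.** *The instance is typical with probability $1-o(1)$. Moreover, let $1\le K\le k/(128\ell)$ be an integer. For each $i$, with probability at least $1-e^{-k/64}$, the matrix $A=A_i$ satisfies*
$$\|A^T\xi\|^2\ge\|\xi\|^2/8\quad\text{for all }\xi\text{ with at most }2K\text{ nonzero entries}. \tag{5}$$

The proof consists of standard Gaussian estimates and is given in Appendix B.

**Reading the signs from a portfolio.** For a portfolio $\omega$, let $y_i=\omega_{i^+}-\omega_{i^-}$ and $\hat y=\sqrt m\,y/\|y\|$, with $\hat y=0$ if $y=0$. Let $Y_i$ be $\hat y_i/3$ clipped to $[-1,1]$.

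**Lemma 8.** *On a typical instance, every feasible portfolio with ratio at most $1+\alpha^2/8$ satisfies $s^TY\ge m/12$.*

*Proof.* Write $\omega=(\mathbf 1+z)/n$ with $\mathbf 1^Tz=0$. Since $F^T\mathbf 1=0$, $D\mathbf 1=0$ and $\tilde s^T\mathbf 1=0$, we have $\Sigma\mathbf 1=\mathbf 1-\alpha\tilde s$. Therefore,
$$n^2\,\omega^T\Sigma\omega=n-2\alpha\,\tilde s^Tz+z^T\Sigma z. \tag{6}$$

We first bound the optimum. The vector $q=\tilde s-P\tilde s$ satisfies $\mathbf 1^Tq=0$ and $F^Tq=0$. By (c), we have $\|q\|_\infty\le5/4$ and
$$\tilde s^Tq=\|q\|^2\ge2m-n/16\ge3n/8 .$$
Hence, $z=2\alpha q/3$ gives a feasible portfolio. By (a), its value in (6) is at most $n-\tfrac23\alpha^2\|q\|^2\le n(1-\alpha^2/4)$.

A portfolio with ratio at most $1+\alpha^2/8$ thus has value at most $n(1-\alpha^2/8)$. Using (a) again, its vector $z$ satisfies
$$2\alpha\,\tilde s^Tz\ge\frac{\alpha^2n}8+\frac{\|z\|^2}2\ge\frac{\alpha\sqrt n\,\|z\|}2 .$$
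Now $\tilde s^Tz=n\,s^Ty$, $\ n\|y\|\le\sqrt2\|z\|$ and $n\ge4m$. It follows that $y\ne0$ and $s^T\hat y\ge m/\sqrt8\ge m/3$. Finally, $|\hat y_i-3Y_i|\le\hat y_i^2/12$, so $3s^TY\ge m/3-m/12=m/4$. ∎

## 6 Lower Bounds

We first show that a single sign is hard to find. Afterwards, we show that the costs for the $m$ signs add up.

**A single sign.** Fix all random variables except $(g_i,s_i)$. By (4), each entry of $\Sigma$ that depends on $(g_i,s_i)$ equals $\pm\beta v_a/\sqrt k$ for some $a\in I_i$, where
$$v=A_i\gamma-s_it_0\mathbf 1_B,\qquad\gamma=\sqrt k\,g_i\sim N(0,I_k),\qquad t_0=\frac{\alpha\sqrt k}{\beta b}. \tag{7}$$
By a quantum query to $v\in\mathbb R^N$, we mean a block-diagonal unitary with $N+1$ fixed blocks. Block $a\ge1$ depends only on $v_a$, and block $0$ is constant.

The next lemma is the central step. It is an analytic counterpart of the polynomial method [17] and of its use for mean estimation [18].

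**Lemma 9.** *Let $N<n$, let $A\in\mathbb R^{N\times k}$ satisfy (5), and let $c\in[-1,1]^N$. Consider an algorithm with $K$ queries and output in $[-1,1]$. Let $p(t)$ be its expected output on $v=A\gamma+tc$, where $\gamma\sim N(0,I_k)$. For all real $t$, a quantum algorithm satisfies*
$$|p'(t)|\le8eK\sqrt\ell ,$$
*and a classical algorithm satisfies $|p(t)-p(0)|\le(e^{8Kt^2}-1)^{1/2}$.*

*Proof.* For a set $S$ of at most $2K$ rows, put $w_S=A_S^T(A_SA_S^T)^{-1}c_S$. By (5), this vector exists, $A_Sw_S=c_S$, and $\|w_S\|^2\le8|S|$.

Consider a quantum algorithm with all measurements deferred. Expanding each query into its blocks writes the final state as a sum of at most $n^K$ vectors. Each has norm at most one and depends on at most $K$ coordinates of $v$. The expected output on input $v$ is therefore a sum of at most $n^{2K}$ functions $\varphi(v_S)$ with $|\varphi|\le1$ and $|S|\le2K$.

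For each such function, shifting the Gaussian measure gives
$$\mathbb E\,\varphi(A_S\gamma+tc_S)=\mathbb E\Big[\varphi(A_S\gamma)\exp\big(t\,w_S^T\gamma-t^2\|w_S\|^2/2\big)\Big].$$
The right-hand side is an entire function of $t$. At $t=x+\mathrm iy$, its modulus is at most $e^{y^2\|w_S\|^2/2}\le e^{8Ky^2}$. Thus, $p$ extends to an entire function with
$$|p(x+\mathrm iy)|\le n^{2K}e^{8Ky^2}.$$

On the strip $|y|\le\sqrt\ell/2$, this is at most $e^{4K\ell}$. On the real axis, $|p|\le1$, because $p$ is an expected output. Hadamard's three-lines theorem, applied to each half of the strip, yields
$$|p(x+\mathrm iy)|\le e^{8K\sqrt\ell\,|y|}\qquad\text{for }|y|\le\sqrt\ell/2 .$$
Cauchy's estimate on a circle of radius $1/(8K\sqrt\ell)$ proves the quantum claim.

For a classical algorithm, fix its random choices. A transcript consists of the queried indices $S$ and the answers $v_S$. Its likelihood ratio between the parameters $t$ and $0$ is
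$$\Lambda_t=\exp\big(t\,c_S^T(A_SA_S^T)^{-1}v_S-t^2\|w_S\|^2/2\big).$$
This also holds for adaptive queries, since each index is determined by the earlier answers. We have $\Lambda_t^2=\Lambda_{2t}\,e^{t^2\|w_S\|^2}$ and $|S|\le K$, so $\mathbb E_0\Lambda_t^2\le e^{8Kt^2}$. Hence, $|p(t)-p(0)|\le\mathbb E_0|\Lambda_t-1|\le(e^{8Kt^2}-1)^{1/2}$. ∎

**Many signs.** A quantum algorithm can touch every pair in every query. To apply Lemma 9, we convert a small query mass into a small number of queries. This conversion is due to Belovs and Yolcu [19], see also [20]. Appendix C recalls the proof.

**Lemma 10.** *Suppose that the queries to $v$ act as the identity outside the range of a fixed projector $\Pi$, which is a sum of blocks. Let $\psi_t$ be the state before query $t$, and let $L(v)=\sum_t\|\Pi\psi_t\|^2$. If the output lies in $[-1,1]$, then there is an algorithm with $K$ queries and output in $[-1,1]$ whose expected output differs by at most $4\sqrt{L(v)/K}$, for every $v$.*

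**Proposition 11.** *Assume (3), and let $1\le K\le k/(128\ell)$ be an integer. Suppose that an algorithm with $Q$ queries has ratio $1+\alpha^2/8$ on all typical instances. Then $Q=\Omega(nK)$, provided that $Kt_0\sqrt\ell\le10^{-4}$ in the quantum case, or $Kt_0^2\le10^{-7}$ in the classical case.*

*Proof.* Run the algorithm on the random instance (4) and form $Y$ from its output. Define
$$Z_i=Y_i\cdot\frac1m\sum_{j\ne i}s_jY_j\in[-1,1].$$
For every output, $\frac1m\sum_is_iZ_i\ge(s^TY/m)^2-1/m$. Lemmas 7 and 8 therefore give
$$\frac1m\sum_i\mathbb E[s_iZ_i]\ge\frac{2/3-o(1)}{144}-\frac1m\ge\frac1{250}. \tag{8}$$

Let $\Pi_i$ project onto the index pairs with exactly one index in $\{i^+,i^-\}$, and let $L_i$ be the corresponding query mass. Each index pair counts for at most two values of $i$. Thus, $\sum_iL_i\le2Q$.

Now condition on everything except $(g_i,s_i)$. Then $Z_i$ is a known function of the output portfolio. The part of each query outside $\Pi_i$ is a known unitary. Hence, $Z_i$ is the output of an algorithm that queries the vector $v$ in (7) with mass $L_i$.

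Replace this algorithm according to Lemma 10. If $A_i$ satisfies (5), Lemma 9 bounds the correlation of the new output with $s_i$ by
$$\tfrac12|p(-t_0)-p(t_0)|\le8eKt_0\sqrt\ell .$$
Averaging over the conditioning and over $i$, and using Jensen's inequality, we obtain
$$\frac1{250}\le4\sqrt{\frac{2Q}{mK}}+8eKt_0\sqrt\ell+e^{-k/64}.$$
The last two terms sum to less than $0.003$. Therefore, $Q=\Omega(mK)$.

In the classical case, let $L_i$ count the queries to the same index pairs. Stop with output $0$ before this count exceeds $K$. This changes $\mathbb E[s_iZ_i]$ by at most $\mathbb EL_i/K$. The same argument gives
$$\frac1{250}\le\frac{2Q}{mK}+(e^{8Kt_0^2}-1)^{1/2}+e^{-k/64},$$
and again $Q=\Omega(mK)$. ∎

**Lower bounds of Theorem 1.** Set $X=\kappa^2/\eta$ and $\alpha=3\sqrt\eta$. Then $\alpha\le3/8$, $\ \alpha^2/8=9\eta/8$ and $t_0\le6\sqrt{\eta k}/(\beta n)$. Decreasing $\kappa$ or increasing $\eta$ only makes the problem easier. Thus, we may reduce $X$ to any value of at least $1024$.

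*Quantum bound for $\mathcal C_\kappa$.* Reduce $X$, if necessary, to $n/(2048\ell)^3$. Choose
$$\beta=\kappa/16,\qquad k=\lceil(n^2X)^{1/3}\rceil,\qquad K=\lfloor k/(128\ell)\rfloor .$$
Condition (3) holds, since $\beta^2\le X/4096$ and $k/X\ge(n/X)^{2/3}\ge\ell$. By (a), a typical instance has diagonal entries at most $3\kappa/8$. Hence, $\Sigma\succeq I/2\succeq\tfrac43\operatorname{diag}(\Sigma)/\kappa$.

Moreover, $t_0\le96\sqrt k/(n\sqrt X)=O(1/k)$, so $Kt_0\sqrt\ell\to0$. Proposition 11 gives $Q=\Omega(n^{5/3}X^{1/3}/\ell)$. If $X$ was reduced, this equals $\Omega(n^2/\ell^2)$.

*Quantum bound for $\mathcal W_\kappa$.* Reduce $X$, if necessary, to $n$. Choose
$$k=\Big\lfloor\frac n{1024\ell}\Big\rfloor,\qquad\beta=\frac{\kappa k}{128n},\qquad K=\Big\lfloor\frac{\sqrt{Xn}}{2^{18}\ell^2}\Big\rfloor .$$
Condition (3) and $K\le k/(128\ell)$ follow from $\kappa^2\le X\le n$. By (a) and (b), the spectrum of a typical instance lies in $[\frac12,\frac32+\frac\kappa{16}]$. After multiplication by $2.1$, it lies in $[1.05,\,0.92\kappa]$.

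Here, $t_0\le768/\sqrt{Xk}$, so $Kt_0\sqrt\ell=O(1/\ell)$. Proposition 11 gives $Q=\Omega(n^{3/2}\sqrt X/\ell^2)$.

*Classical bound.* Use the last family with $\kappa=4$, $\eta=1/64$ and $K=\lfloor k/(128\ell)\rfloor$. Then $Kt_0^2=O(1/\ell)$, so $Q=\Omega(n^2/\ell^2)$. This applies to both classes, since both contain $\mathcal W_4$.

*Finite precision.* Round the entries to multiples of $n^{-4}$. A query to the rounded matrix is an admissible query to the exact one. Rounding changes every portfolio variance by a factor $1\pm O(n^{-3})$, so the slack above preserves class membership. In all three cases, $\eta\ge1/n$. Thus, ratio $1+\eta$ for the rounded matrix implies ratio $1+9\eta/8$ for the exact one, as Proposition 11 requires. ∎

**Discretized weights.** The QUBO model of [2] restricts $\omega_i$ to multiples of $u_i2^{-d}$, with $u_i=1/10$ for large $n$. On our instances, one can round the optimal weights up or down to this grid while preserving their sum. If $d$ is a sufficiently large multiple of $\log n$, this changes the variance by a factor $1+o(\eta)$. Hence, the lower bounds also hold for the discretized problem at that resolution.

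## 7 Conclusion

We determined the quantum and classical query complexity of variance-minimizing portfolio optimization up to logarithmic factors. On $\mathcal C_\kappa$, the optimal query speedup is
$$\max\{1,\ (n\eta/\kappa^2)^{1/3}\}.$$
It grows only with the cube root of the number of assets, and it vanishes for nearly collinear assets or high accuracy. This gives the conclusion of Stopfer and Wagner a quantitative form that holds for every quantum algorithm with entry access to the covariances.

Our statements are asymptotic and concern the worst case. We did not optimize the constants, so the bounds do not predict running times for the instances of [2]. Moreover, the upper bounds count queries only. Evaluating one residual entry in Section 4 takes about $k$ operations, and it remains open whether $\tilde O(n^{5/3})$ total time is achievable on $\mathcal C_\kappa$ for fixed $\kappa$ and $\eta$. Finally, cardinality constraints and coarse grids, such as $d=3$ in [2], lead to nonconvex problems whose complexity our results do not determine.

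## Appendix A Proof of Proposition 2

Let $\omega_*$ be the optimal portfolio and $f_*$ its variance. For $\nu\in\mathbb R\times\mathbb R_{\ge0}$, define
$$\mathcal L(\omega,\nu)=\omega^T\Sigma\omega-\nu_1(\mathbf 1^T\omega-1)-\nu_2(r^T\omega-\epsilon),\qquad\phi(\nu)=\min_{0\le\omega\le u}\mathcal L(\omega,\nu).$$
The function $\phi$ is concave and $O(n)$-Lipschitz. Its maximum is $f_*$ by strong duality.

The optimal multipliers form a polyhedron. Its constraints compare $\nu_1+\nu_2r_i$ with $2(\Sigma\omega_*)_i\in[-2,2]$, and $\nu_2$ with $0$. It contains no line and therefore has a vertex. Solving the two tight constraints at this vertex gives $\|\nu\|_\infty\le6n^{c_0}$.

We evaluate $\phi$ by random coordinate descent [21]. Let $G(x)$ be $\mathcal L(\cdot,\nu)$ in the coordinates $x_i=\sqrt{\sigma_{ii}}\,\omega_i$, and let $\bar x$ be its minimizer over the box. Exact minimization along a uniformly random coordinate changes $G$ in expectation by
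$$\frac1n\min_{x+h\text{ in the box}}\big(\nabla G(x)^Th+\|h\|^2\big)\le-\frac{G(x)-G(\bar x)}{n\kappa}.$$
The inequality follows by inserting $h=(\bar x-x)/\kappa$. Thus, $O(n\kappa\log(n/\delta))$ steps, each of cost $O(n)$, give accuracy $\delta$ with high probability. In two dimensions, the ellipsoid method finds a $\delta$-maximizer $\nu$ from $\operatorname{polylog}(n/\delta)$ approximate evaluations [22, Section 4.3].

Let $\hat\omega$ be a $\delta$-minimizer of $\mathcal L(\cdot,\nu)$. Since $\mathcal L(\omega_*,\nu)\le f_*\le\phi(\nu)+\delta$, the portfolio $\omega_*$ is one as well. Strong convexity gives $\|\hat\omega-\omega_*\|\le2\sqrt{\delta\kappa n^{c_0}}$.

Projecting $\hat\omega$ onto the feasible set does not increase this distance. The projection is a separable quadratic program with two coupling constraints, which is solvable in linear time [23]. Since $\|\Sigma\|\le n$ and $f_*\ge n^{-c_0-1}/\kappa$, a value $\delta=(\eta/(n\kappa))^{O(1)}$ suffices. ∎

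## Appendix B Proof of Lemma 7

For a $p\times q$ standard Gaussian matrix with $p\ge q$, each of the singular value bounds
$$s_{\min}\ge\sqrt p-\sqrt q-\tau,\qquad s_{\max}\le\sqrt p+\sqrt q+\tau \tag{9}$$
fails with probability at most $e^{-\tau^2/2}$ [24, Theorem II.13]. Let $\Gamma$ be the matrix with rows $g_i$ and $g'_j$.

*Property (a).* Apply (9) with $q=1$ and $\tau=\sqrt{3\ell}$. With probability $1-o(1)$, we have $|\|g_i\|^2-1|\le4\sqrt{\ell/k}$ for all $i$, and all rows of $F$ have squared norm at most $2$. By (3), $\|\beta D\|\le1/8$. Since $\tilde s\perp\mathbf 1_B$, the last term of (4) has norm $\alpha\sqrt{2m/b}\le3/8$. Its diagonal is zero. This proves (a).

*Property (b).* With $\tau=\sqrt k$, inequality (9) gives $\|F\|^2\le2\|\Gamma\|^2\le8n/k$.

*Property (c).* Applied to the rows $g_i$ alone, (9) gives
$$s_{\min}(F)^2\ge2(\sqrt m-2\sqrt k)^2/k\ge n/(4k).$$
Thus, $P_{aa}\le\|F_a\|^2/s_{\min}(F)^2\le8k/n$. Given $F$, the coordinate $(P\tilde s)_a$ is a weighted sum of independent signs. Its squared coefficients sum to at most $2P_{aa}\le1/(64\ell)$. By Hoeffding's inequality, its modulus exceeds $1/4$ with probability at most $2n^{-2}$. A union bound proves (c).

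*Inequality (5).* Fix a support of size $2K$. For $\xi$ with this support, extended by zeros, we have $A_i^T\xi=\Gamma^T\tilde\xi$, where $\tilde\xi=\xi-(\mathbf 1_B^T\xi/b)\mathbf 1_B$. Moreover,
$$\|\tilde\xi\|^2\ge(1-2K/b)\|\xi\|^2\ge\|\xi\|^2/2 .$$
The vectors $\tilde\xi$ form a fixed subspace of dimension $2K\le k/16$. By (9) with $\tau=\sqrt k/4$, we have $\|\Gamma^T\tilde\xi\|\ge\|\tilde\xi\|/2$ on this subspace, except with probability $e^{-k/32}$. A union bound over at most $n^{2K}\le e^{k/64}$ supports completes the proof. ∎

## Appendix C Proof of Lemma 10

Write the algorithm as $\psi_{\rm out}=U_QO\cdots U_1OU_0\psi_{\rm in}$ on a space $\mathcal H$. Add $Q$ auxiliary copies of the range of $\Pi$ as direct summands.

Define a unitary $V$ as follows. First, apply $O$ to all auxiliary summands at once, which is one query. Then run the algorithm on $\mathcal H$, but replace query $t$ by an exchange of the range of $\Pi$ with auxiliary summand $t$. For $\chi=\bigoplus_t\Pi\psi_t$, induction over $t$ shows that
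$$V(\psi_{\rm in}\oplus\chi)=\psi_{\rm out}\oplus\chi,\qquad\|\chi\|^2=L(v).$$

Now take $K$ copies of $\mathcal H$ as direct summands, each holding $\psi_{\rm in}/\sqrt K$. Apply $V$ to each copy in turn, always with the same auxiliary space. If that space initially held $\chi/\sqrt K$, every copy would end in $\psi_{\rm out}/\sqrt K$.

Starting with zero in the auxiliary space instead, we end within distance $2\sqrt{L(v)/K}$ of $\bigoplus\psi_{\rm out}/\sqrt K$. Use the original measurement on each copy, and output $0$ on the auxiliary space. The expected output changes by at most twice this distance. ∎
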